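\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Global uniqueness of coefficients in the JMGT equation]
{Global uniqueness of space dependent coefficients in the JMGT equation from a single scalar time trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R30; Secondary: 35L75, 35B40}
\keywords{nonlinearity parameter tomography, JMGT equation, single measurement, partial data}

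\begin{document}

\begin{abstract}
We show that one excitation and one sensor determine the nonlinearity parameter, the sound speed and two attenuation coefficients in the JMGT equation of nonlinear acoustics, simultaneously and globally. The coefficients are only bounded and measurable. The excitation is supported in an arbitrary open set and does not depend on the unknowns, and the observation is one real valued function on the positive time line, for instance the pressure at an arbitrary point. No geometric or spectral condition is imposed. In two and three space dimensions it suffices that the medium is nonlinear somewhere in the excitation region, and for linear media the result is false. The proof combines linearization at stationary states with a low frequency expansion and a density property of products of harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

Quantitative ultrasound imaging distinguishes tissues by the way they transmit, absorb and distort sound. At higher intensities this leads to the identification of several coefficients in a nonlinear wave equation, and one would like to know how few sources and receivers are needed for it.

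We study this question for the Jordan--Moore--Gibson--Thompson (JMGT) equation
\begin{equation}\label{JMGT}
\tau u_{ttt}+u_{tt}-c_0^2\Delta u-\tau c_0^2\Delta u_t+D[u]=\kappa(u^2)_{tt}+r
\end{equation}
for the pressure $u$, with a known constant $\tau>0$, an excitation $r$ and the damping term
\begin{equation}\label{damping}
D[u]=b_0u^\tau_t+a_0u_{tt},\qquad u^\tau=\tau u_t+u .
\end{equation}
The nonlinearity parameter $\kappa$, the sound speed $c_0$ and the attenuation coefficients $b_0$, $a_0$ are unknown functions of space. For $a_0=0$ this is the weakly damped model of Kaltenbacher \cite{K23}. For $b_0=0$, division by $1+a_0$ gives the JMGT equation with relaxation time $\tau/(1+a_0)$ in its usual exponentially stable regime \cite{KLP12}.

The equation is posed in a bounded connected Lipschitz domain $\Omega\subset\R^d$, $d\in\{1,2,3\}$, with the known boundary condition
\begin{equation}\label{bc}
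\gamma_0u+\gamma_1\partial_\nu u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\gamma_0,\gamma_1\in L^\infty(\partial\Omega)$ are nonnegative, their sum is bounded away from zero, and $\gamma_0\not\equiv0$. This admits Dirichlet, Robin and mixed conditions, but not the pure Neumann condition.

Our starting point is the main theorem of \cite{K23}. It states, for a version of \eqref{JMGT} whose nonlinearity is switched off at small amplitudes, that one time trace on an observation manifold determines $\kappa$ near $\kappa=0$. The two media compared there have the same $c_0$ and the same large constant $b_0$. The observation has to be injective on each eigenspace of $-c_0^2\Delta$, and the excitation is distributed over $\Omega$, is built from $c_0$ and $b_0$, and has to satisfy a lower bound at infinitely many poles. For the pairs $(\kappa,c_0)$ and $(\kappa,b_0)$, linearized uniqueness is obtained. In the time periodic setting, local uniqueness and stability have since been proved for the nonlinearity coefficient from one source \cite{K25a}, and for this coefficient together with the sound speed from two sources \cite{K25b}. See also the survey \cite{K26}, and \cite{RK26} for three coefficients in the periodic Westervelt equation.

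Global results are available when a whole boundary map is observed. We mention \cite{AUZ22,AP25} for the Westervelt equation and \cite{FYY24,QXYZa,QXYZb,FQZZ26} for the JMGT equation. The latter works rely on geometric optics or Gaussian beams, and thus on smooth coefficients and, for variable wave speed, on geometric hypotheses such as simplicity or a convex foliation. For semilinear equations it is known that the receiver can be reduced to a point if all small sources are available. This was shown for smooth metrics in wave equations by Tzou \cite{Tzou} and by Nursultanov, Oksanen and Tzou \cite{NOT}, and for the coefficient of the nonlinearity in an elliptic equation by Salo and Tzou \cite{ST}.

The aim of this paper is global uniqueness of all coefficients in \eqref{JMGT}, \eqref{damping} from one localized excitation and one scalar observation, without smoothness or geometric assumptions.

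\subsection{The inverse problem}\label{sec:inverse}
To treat \eqref{JMGT} and the switched model of \cite{K23} together, we fix $\chi\in W^{2,\infty}(0,\infty)$ with $0\le\chi\le1$ and consider
\begin{equation}\label{switched}
u^\tau_{tt}-c_0^2\Delta u^\tau+b_0u^\tau_t+a_0u_{tt}=2\kappa(\sigma uu_t)_t+r,\qquad
\sigma(t)=\chi\bigl(\|u^\tau(t)\|_{L^2(\Omega)}^2\bigr).
\end{equation}
The choice $\chi\equiv1$ gives \eqref{JMGT}, while in \cite{K23} the function $\chi$ vanishes near zero and equals one for large arguments. For given $M\ge1$ and $\bar\kappa>0$, the coefficients $p=(\kappa,c_0,b_0,a_0)$ range over
\[
\cP=\bigl\{p\in L^\infty(\Omega)^4:\ |\kappa|\le\bar\kappa,\ \ c_0,b_0,a_0\ge0,\ \ M^{-1}\le c_0^2\le M,\ \ M^{-1}\le a_0+b_0\le M\bigr\}.
\]
The excitation acts on an arbitrary nonempty open set $\omega\subseteq\Omega$ with amplitude at most $\rho>0$, that is, it belongs to
\[
\cE=\bigl\{r\in L^\infty(0,\infty;L^2(\omega)):\ \|r(t)\|_{L^2(\omega)}\le\rho\text{ for a.e. }t\bigr\}.
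\]
The task is to recover $p$ from the observation
\begin{equation}\label{obs}
h(t)=\cC u(t)\in\R,\qquad t>0,
\end{equation}
for one fixed $r\in\cE$. Here $\cC$ is any nonzero bounded linear functional on the domain $\cD$ of the Laplacian (defined below) such that $\cC v\ge0$ whenever $v\ge0$. Examples are
\[
\cC v=v(x_0),\qquad \cC v=\int_\Omega\varphi v\,dx,\qquad \cC v=\int_\Sigma v\,dS,
\]
where $x_0\in\Omega$, $0\le\varphi\in L^2(\Omega)\setminus\{0\}$, and $\Sigma$ is a compact piece of a smooth hypersurface in $\Omega$ or an open piece of $\partial\Omega$ on which $\gamma_1$ is bounded away from zero. Thus a single component or average of the observations considered in \cite{K23} will do. The position of the sensor relative to $\omega$ is arbitrary.

Two conditions link $\rho$, $\bar\kappa$ and $\chi$. The first is a small data condition that ensures global existence,
\begin{equation}\label{small}
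\bar\kappa\rho\,\bigl(1+\rho^2\|\chi'\|_\infty+\rho^4\|\chi''\|_\infty\bigr)\le\eps_0,
\end{equation}
with $\eps_0$ from Theorem~\ref{thm:wellposed}. The second says that a stationary load can turn the nonlinearity on. With $G$ denoting the inverse of $-\Delta$ under \eqref{bc}, it reads
\begin{equation}\label{active}
\chi\bigl(\|Gf_*\|_{L^2(\Omega)}^2\bigr)>0\quad\text{for some }f_*\in L^2(\omega)\text{ with }\|f_*\|_{L^2(\omega)}<\rho/M .
\end{equation}

\begin{remark}\label{rem:regimes}
For $\chi\equiv1$, condition \eqref{active} is void, and \eqref{small} holds for arbitrarily large $M$ and $\bar\kappa$ if $\rho$ is small. For a fixed cutoff $\chi_1$ as in \cite{K23}, one first chooses $\rho$ to satisfy \eqref{active} and then $\bar\kappa$ to satisfy \eqref{small}. For $\chi=\chi_1(\cdot/\theta)$ one can take $\rho=C\sqrt\theta$, so that every $\bar\kappa$ is again admissible if the switching level $\theta$ is low enough.
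\end{remark}

Our main result, Theorem~\ref{thm:main}, holds under \eqref{small}, \eqref{active} for all $r$ in a dense $G_\delta$ subset of $\cE$. This subset depends only on $\omega$ and $\rho$ and contains explicit smooth functions. For $\chi\equiv1$ there is also a smooth choice with $\|r(t)\|_{L^2(\omega)}\le\rho e^{-\sqrt t}$. From the single observation \eqref{obs} we obtain, within the whole class $\cP$,
\begin{itemize}
\item uniqueness of $(\kappa,c_0,b_0,a_0)$ in $\omega$, hence everywhere if the excitation is distributed over $\Omega$;
\item for $d\in\{2,3\}$, uniqueness of $\kappa/c_0^2$ in $\Omega$, and of $(\kappa,c_0,b_0,a_0)$ in $\Omega$ if $\kappa\not\equiv0$ in $\omega$;
\item for $d=1$, uniqueness of $(\kappa,c_0,b_0,a_0)$ in $\Omega$ among media with $\kappa>0$.
\end{itemize}
As in \cite{K23}, the observation time is infinite; Corollary~\ref{cor:finite} describes what remains true for finite time and noisy data. Our excitations are infinite trains of pulses and thus more elaborate than those in \cite{K23,K25a,K25b}, and in contrast to \cite{K25a,K25b,FQZZ26} we prove no quantitative stability estimate.

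Section~\ref{sec:forward} shows that such an excitation determines the response to every other one. Encoding many experiments in one input is a known device, see \cite{HLO12,KLLY21,FK20} and the universal inputs of control theory \cite{Sus79}. Here it rests on fading memory, cf.\ \cite{BC85}. The main difficulty remains after this step, since sources on $\omega$ and one sensor do not determine a linear medium (Remark~\ref{rem:linear}). We therefore linearize at stationary states. A stationary pressure changes the effective sound speed, like the pump wave in \cite{ISL83}. Varying it inside $\omega$, which is a form of higher order linearization \cite{KLU18}, makes $\omega$ act as a receiver array, in the spirit of \cite{Tzou,NOT}. In Section~\ref{sec:uniqueness} a low frequency expansion, as used for instance in \cite{LU15}, reduces the problem to a linearized Calder\'on problem with local data \cite{DKSU09} if $d\ge2$. For $d=1$ we use Krein's theorem on strings.

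\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$ and extend functions on $\omega$ by zero. Let $V$ be the Hilbert space of those $v\in H^1(\Omega)$ whose trace vanishes on $\{\gamma_1=0\}$ and for which
\[
\|v\|_V^2=\int_\Omega|\nabla v|^2\,dx+\int_{\{\gamma_1>0\}}\frac{\gamma_0}{\gamma_1}\,v^2\,dS<\infty .
\]
Since $\gamma_0\not\equiv0$, this norm dominates the $H^1$ norm. Let $\cA:V\to V^*$ be the associated operator, $G=\cA^{-1}$, and $\cD=G(L^2(\Omega))$ with norm $\|\cA v\|$. Then $C_c^\infty(\Omega)\subset\cD$, $\cA v=-\Delta v$ in the sense of distributions, and $G$ is self-adjoint on $L^2(\Omega)$ and preserves nonnegativity. Moreover
\begin{equation}\label{embed}
V\hookrightarrow L^6(\Omega),\qquad \cD\hookrightarrow L^\infty(\Omega).
\end{equation}
The second embedding follows by Stampacchia's truncation argument \cite{Sta65}, since testing with $(v-l)^+$ gives $|\{v>l'\}|\le C\|\cA v\|^6(l'-l)^{-6}|\{v>l\}|^2$ for $l'>l\ge0$.

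We abbreviate
\[
m=c_0^{-2},\qquad b=mb_0,\qquad a=ma_0,\qquad \eta=m\kappa,
\]
and mark all quantities belonging to a second medium $\tilde p$ by a tilde. Further, $k(t)=\tau^{-1}e^{-t/\tau}$, $*$ is convolution on $(0,t)$, and $\widehat v(s)=\int_0^\infty e^{-st}v(t)\,dt$. Identities between measurable functions hold almost everywhere.

\section{The forward problem}\label{sec:forward}
We first solve \eqref{switched} globally in time for all $p\in\cP$. We then construct the excitations and compute the linearized response at stationary states.

\subsection{Well-definedness of the parameter-to-state map}
After multiplication by $m$, equation \eqref{switched} with \eqref{bc} becomes
\begin{equation}\label{weak}
Lu:=(mu^\tau_t)_t+bu^\tau_t+au_{tt}+\cA u^\tau=2\eta(\sigma uu_t)_t+mr .
\end{equation}
By a solution we mean a function $u$ that satisfies \eqref{weak} in the sense of $V^*$-valued distributions and whose state $X=(u,u_t,u_{tt})$ is continuous with values in
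\[
\cH=\cD\times V\times L^2(\Omega).
\]
This space and the use of $u^\tau$ are standard, see \cite{KLP12,MMT12}. We include the proofs because our coefficients are merely measurable.

\subsubsection{Energy estimates for the linear equation}

\begin{proposition}\label{prop:lin}
There exist $C_0\ge1$ and $\alpha>0$, depending only on $\Omega,\gamma_0,\gamma_1,\tau,M$, such that for all $p\in\cP$, $X_0\in\cH$ and $F\in L^1_{\rm loc}([0,\infty);L^2(\Omega))$ the problem $Lu=F$, $X(0)=X_0$ has a unique solution, and
\begin{equation}\label{linest}
\|X(t)\|_\cH\le C_0e^{-2\alpha t}\|X_0\|_\cH+C_0\int_0^te^{-2\alpha(t-t')}\|F(t')\|\,dt' .
\end{equation}
\end{proposition}

\begin{proof}
For $z=u^\tau$ and $v=u_t$ the equation reads
\begin{equation}\label{system}
(mz_t)_t+bz_t+av_t+\cA z=F,\qquad \tau v_t+v=z_t .
\end{equation}
As a system for $(z,z_t,v)\in V\times L^2(\Omega;m\,dx)\times L^2(\Omega)$, it is governed by a bounded perturbation of a skew-adjoint operator, hence by a strongly continuous semigroup. We show that this semigroup decays exponentially. Let $F=0$ and, by density, let the data lie in the domain of the generator. Put
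\[
E=\tfrac12\bigl((mz_t,z_t)+\|z\|_V^2+(av,v)\bigr),\qquad P=(bz_t,z_t)+\tau(av_t,v_t).
\]
Testing with $z_t=\tau v_t+v$ gives $E'=-P$. Since $m\le M(a+b)$, we also have
\[
(mz_t,z_t)\le K\bigl(P+(av,v)\bigr),\qquad K=2M\max\{1,\tau\}.
\]
The functional $J=(mz_t,z)-(2K+1)(av,z-\tau v)$ satisfies $|J|\le CE$. Using $(z-\tau v)_t=v$ we get
\begin{align*}
J'&=(mz_t,z_t)-\|z\|_V^2-(2K+1)(av,v)-(bz_t+av_t,z)-(2K+1)(av_t,z-\tau v)\\
&\le-2E+2KP+C\sqrt{PE}\ \le\ -E+CP .
\end{align*}
For small $\theta>0$, therefore, $E+\theta J$ is equivalent to $E$ and $(E+\theta J)'\le-\theta E$. So $E$ decays exponentially, and so does $v=e^{-t/\tau}v(0)+k*z_t$ in $L^2(\Omega)$. By Duhamel's formula, $\|z\|_V+\|z_t\|$ obeys a bound of the form \eqref{linest}.

Given $X_0=(u_0,u_1,u_2)$, solve \eqref{system} with initial data $(\tau u_1+u_0,\tau u_2+u_1,u_1)$ and set $u=e^{-t/\tau}u_0+k*z$. Then $u$ is $C^1$ in $V$ and $C^2$ in $L^2(\Omega)$, $u_t=v$, and $Lu=F$. The function $y=mu_{tt}+bu_t+\cA u$ satisfies $\tau y_t+y=F-au_{tt}$ and $y(0)\in L^2(\Omega)$. Hence
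\begin{equation}\label{integrated}
mu_{tt}+bu_t+\cA u=e^{-t/\tau}y(0)+k*(F-au_{tt}),
\end{equation}
so $\cA u$ is continuous in $L^2(\Omega)$. Convolution with $k$ preserves bounds of the form \eqref{linest} if $2\alpha<1/\tau$, which proves the estimate. Uniqueness follows from uniqueness for \eqref{system}.
\end{proof}

\subsubsection{Global well-posedness and fading memory}

\begin{theorem}\label{thm:wellposed}
Let $\rho_1=2C_0M(1+\frac1{2\alpha})\rho$. There exists $\eps_0>0$, depending only on $\Omega,\gamma_0,\gamma_1,\tau,M$, such that under \eqref{small} the following holds for every $p\in\cP$.
\begin{enumerate}
\item[(a)] For $r\in\cE$ and $\|X_0\|_\cH\le M\rho$, equation \eqref{weak} has a unique solution on $[0,\infty)$ with $X(0)=X_0$, and $\|X(t)\|_\cH\le\rho_1$ for all $t$.
\item[(b)] If $X$, $X^\sharp$ are the states of two solutions on $[t_0,t]$ with excitations $r$, $r^\sharp$, both bounded by $\rho_1$, then
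\begin{equation}\label{memory}
\|(X-X^\sharp)(t)\|_\cH\le C_0e^{-\alpha(t-t_0)}\|(X-X^\sharp)(t_0)\|_\cH
+C_0M\int_{t_0}^te^{-\alpha(t-t')}\|(r-r^\sharp)(t')\|\,dt'.
\end{equation}
\item[(c)] If $\chi\equiv1$, $X_0=0$ and $r=\eps g$ with $g\in\cE$, then $\eps\mapsto X(t)$ extends to a function that is holomorphic for $|\eps|<1$ and continuous for $|\eps|\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $2(\sigma uu_t)_t=N(X)$, where
\[
N(X)=2\chi(\|u^\tau\|^2)\,(u_t^2+uu_{tt})+4\chi'(\|u^\tau\|^2)\,(u^\tau,u^\tau_t)\,uu_t .
\]
By \eqref{embed}, the products $u_t^2$, $uu_{tt}$ and $uu_t$ are bounded quadratic maps from $\cH$ to $L^2(\Omega)$. On the ball of radius $\rho_1$ in $\cH$, the map $N$ therefore has Lipschitz constant at most $C\rho_1(1+\rho_1^2\|\chi'\|_\infty+\rho_1^4\|\chi''\|_\infty)$. Since $|\eta|\le M\bar\kappa$, we can choose $\eps_0$ so that $\eta N$ has Lipschitz constant at most $\alpha/C_0$ on this ball.

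Consider the map that takes a continuous curve $Y$ in this ball to the state of the solution of $Lu=\eta N(Y)+mr$, $X(0)=X_0$. By \eqref{linest} and $N(0)=0$,
\[
\sup_t\|X(t)\|_\cH\le C_0M\rho+\frac{C_0}{2\alpha}\Bigl(\frac{\alpha}{C_0}\rho_1+M\rho\Bigr)=\rho_1,
\]
and the map is a contraction with constant $\frac12$ in the supremum norm. This gives existence in (a). Uniqueness among all solutions follows from Gronwall's lemma, as $N$ is Lipschitz on bounded sets.

For (b), apply \eqref{linest} to the difference of the solutions, and Gronwall's lemma to $e^{2\alpha t}\|(X-X^\sharp)(t)\|_\cH$. In (c), $N$ is a quadratic polynomial, and we may take the constants above to be valid for complex valued functions as well. The fixed point iterates starting from zero are then polynomials in $\eps$ that converge uniformly for $|\eps|\le1$.
\end{proof}

From now on \eqref{small} is assumed. For $g\in\cE$ we write $\Lambda_p[g]$ for the observation \eqref{obs} produced by the excitation $g$ and vanishing initial data.

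\subsection{Excitations that determine the source-to-observation map}\label{sec:excitations}
With the topology of $L^1_{\rm loc}([0,\infty);L^2(\omega))$, the set $\cE$ is a complete separable metric space, and $g\mapsto\Lambda_p[g](t)$ is continuous on it by \eqref{memory}. Truncation and mollification provide a dense sequence $(g_j)$ in $\cE$ with $g_j\in C_c^\infty((0,\infty)\times\omega)$. We call $r\in\cE$ \emph{rich} if
\begin{equation}\label{rich}
\liminf_{t\to\infty}\int_0^T\|r(t+t')-g(t')\|\,dt'=0\qquad\text{for all }g\in\cE,\ T>0 .
\end{equation}
The rich excitations form the intersection over $j,n\in\mathbb N$ of the sets
\[
\Bigl\{r\in\cE:\ \int_0^n\|r(t+t')-g_j(t')\|\,dt'<\tfrac1n\text{ for some }t>n\Bigr\}.
\]
These sets are open. They are dense because changing $r$ at late times changes it little in $\cE$. By Baire's theorem, the rich excitations are a dense $G_\delta$ subset of $\cE$.

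For explicit examples, let $(j_n)$ be a sequence in which every index occurs infinitely often. Choose $t_1\ge1$ and $t_n\ge4t_{n-1}$ so large that $g_{j_n}$ is supported in $(0,t_n)\times\omega$, and set
\begin{equation}\label{train}
r(t)=\sum_{n=1}^\infty\eps_n\,g_{j_n}(t-t_n).
\end{equation}
The $n$-th pulse is supported in the time interval $(t_n,2t_n)$. For $\eps_n=1$ we get a smooth rich excitation. For $\eps_n=e^{-\sqrt{2t_n}}$ we get a smooth excitation, denoted by $r_{\rm dec}$, with $\|r_{\rm dec}(t)\|\le\rho e^{-\sqrt t}$.

\begin{proposition}\label{prop:single}
Let $r$ be rich, or let $\chi\equiv1$ and $r=r_{\rm dec}$. Let $h$, $\tilde h$ be the observations for $p,\tilde p\in\cP$, with possibly different initial states of norm at most $M\rho$. If $h(t)=\tilde h(t)$ for all large $t$, then $\Lambda_p=\Lambda_{\tilde p}$ on $\cE$.
\end{proposition}

\begin{proof}
Let $r$ be rich and fix $g\in\cE$ and $t,T>0$. Let $g_T$ be $g$ delayed by $T$ and extended by zero, so that $\Lambda_p[g_T](T+t)=\Lambda_p[g](t)$. By \eqref{rich} there are $s_n\to\infty$ with $r(s_n+\cdot)\to g_T$ in $L^1(0,T+t;L^2(\omega))$. Applying \eqref{memory} to $u(s_n+\cdot)$ and to the solution driven by $g_T$ from rest, we obtain
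\[
\limsup_{n\to\infty}\bigl|h(s_n+T+t)-\Lambda_p[g](t)\bigr|\le Ce^{-\alpha T}
\]
with $C$ independent of $T$. The same holds for $\tilde p$, and $T\to\infty$ gives $\Lambda_p[g](t)=\Lambda_{\tilde p}[g](t)$.

Now let $\chi\equiv1$ and $r=r_{\rm dec}$. Fix $j$ and $t$, and put $\Gamma(\eps)=\Lambda_p[\eps g_j](t)-\Lambda_{\tilde p}[\eps g_j](t)$. On $[t_n/2,2t_n]$ only the $n$-th pulse is active. If $j_n=j$ and $t_n\ge t$, then \eqref{memory} with $t_0=t_n/2$ yields
\[
\bigl|h(t_n+t)-\Lambda_p[\eps_ng_j](t)\bigr|\le Ce^{-\alpha t_n/2},
\]
and likewise for $\tilde p$. Along these $n$ we thus have $\Gamma(\eps_n)=O(\eps_n^l)$ for every $l$. By Theorem~\ref{thm:wellposed}(c), all Taylor coefficients of $\Gamma$ at zero vanish and $\Gamma(1)=0$. The assertion follows from the density of $(g_j)$.
\end{proof}

\subsection{Linearization at stationary states}\label{sec:stationary}
Define $w_0\in L^2(\Omega)$ by $(w_0,f)=\cC Gf$ for all $f\in L^2(\Omega)$.

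\begin{lemma}\label{lem:w0}
$w_0>0$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Both $G$ and $\cC$ preserve nonnegativity, so $w_0\ge0$. For $0\le\phi\in C_c^\infty(\Omega)$ we have $(w_0,-\Delta\phi)=\cC\phi\ge0$, so $w_0$ is superharmonic. As $\cC\ne0$ and $\Omega$ is connected, the strong minimum principle applies.
\end{proof}

For vanishing initial data, the Laplace transform turns $L$ into $(1+\tau s)(\cA+q_s)$, where
\begin{equation}\label{qs}
q_s=bs+ms^2+a\frac{s^2}{1+\tau s}.
\end{equation}
The three functions of $s$ appearing here are linearly independent on every interval, so $q_s$ for small $s>0$ determines $b$, $m$ and $a$. Fix $\delta\in(0,1/\tau)$ such that $\|G\|_{L^2\to L^2}(\|q_s\|_\infty+\delta\|\eta\|_\infty)\le\frac12$ for $|s|<\delta$ and all $p\in\cP$. For $|s|<\delta$ and $W\in L^\infty(\Omega)$ with $\|W\|_\infty<\delta$, Neumann series define
\[
R(s,W)=(\cA+q_s+\eta W)^{-1}:L^2(\Omega)\to\cD,\qquad w(s,W)=\bigl(I+G(q_s+\eta W)\bigr)^{-1}w_0 .
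\]
Both depend analytically on $(s,W)$, with $R(0,0)=G$ and $w(0,0)=w_0$. Since $R(s,W)=G(I+(q_s+\eta W)G)^{-1}=(I+G(q_s+\eta W))^{-1}G$, we have
\begin{align}
\cC R(s,W)f&=(w(s,W),f),\label{dual}\\
-\Delta\bigl(w(s,W)-w_0\bigr)&=-(q_s+\eta W)\,w(s,W),\label{weq}\\
\tfrac{d}{d\lambda}\big|_{\lambda=0}\,w(s,W+\lambda U)&=-R(s,W)\bigl(\eta U\,w(s,W)\bigr),\qquad U\in L^\infty(\Omega).\label{wder}
\end{align}

\begin{proposition}\label{prop:transfer}
Let $f_0,f\in L^2(\omega)$ with $\|f_0\|<\rho$, let $0<s<\delta$, and assume that
\begin{equation}\label{UW}
U=G(mf_0),\qquad W=-\frac{2s^2}{1+\tau s}\,\chi(\|U\|^2)\,U
\end{equation}
satisfy $\|W\|_\infty<\delta$. Then for small $|\eps|$ the limit
\[
h_\eps(t)=\lim_{T\to\infty}\Lambda_p\bigl[f_0+\eps\mathbf 1_{(T,\infty)}f\bigr](T+t)
\]
exists for all $t\ge0$, and
\begin{equation}\label{transfer}
s(1+\tau s)\lim_{\eps\to0}\frac{\widehat{h_\eps}(s)-\widehat{h_0}(s)}{\eps}=\bigl(m\,w(s,W),f\bigr).
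\end{equation}
\end{proposition}

\begin{proof}
The function $U$ is a stationary solution of \eqref{weak} with excitation $f_0$, and $\|(U,0,0)\|_\cH\le M\rho$. Let $u_\eps$ be the solution with initial state $(U,0,0)$ and time independent excitation $f_0+\eps f$, and let $\sigma_\eps$ be its switching factor. Using \eqref{memory} first on $[0,T]$ and then on $[T,T+t]$ shows that $h_\eps=\cC u_\eps$.

The function $v_\eps=(u_\eps-U)/\eps$ has vanishing initial data, and by \eqref{memory} its state is bounded in $\cH$ uniformly in $t$ and $\eps$. It solves
\[
Lv_\eps=2\eta(\sigma_\eps u_\eps\,\partial_tv_\eps)_t+mf .
\]
By \eqref{embed} and the Lipschitz continuity of $\chi$, we have $\sigma_\eps u_\eps=\chi(\|U\|^2)U+O(\eps)$ in $L^\infty((0,\infty)\times\Omega)$. Taking Laplace transforms gives
\[
(1+\tau s)(\cA+q_s)\widehat{v_\eps}(s)=2s^2\chi(\|U\|^2)\,\eta U\,\widehat{v_\eps}(s)+s^{-1}mf+O(\eps)\qquad\text{in }L^2(\Omega).
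\]
Hence $s(1+\tau s)\widehat{v_\eps}(s)\to R(s,W)(mf)$ in $\cD$, and \eqref{dual} gives \eqref{transfer}.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}
After a density lemma, we show that $\Lambda_p$ determines
\begin{enumerate}
\item[(i)] the coefficients in $\omega$, along with certain wave fields in $\omega$;
\item[(ii)] the coefficients in $\Omega$ for $d\in\{2,3\}$;
\item[(iii)] the coefficients in $\Omega$ for $d=1$.
\end{enumerate}
Together with Proposition~\ref{prop:single} this yields the main theorem in Section~\ref{sec:main}.

\subsection{A density property of products of harmonic functions}
The following lemma is a version of the theorem of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU09} on the linearized local Calder\'on problem, which concerns Dirichlet conditions on smooth domains. We give a proof that covers \eqref{bc} on Lipschitz domains. The Kelvin transform and the passage from a local to a global statement are taken from \cite{DKSU09}. In the local step we replace their Segal--Bargmann transform argument by a moment estimate and Helgason's support theorem \cite[Chapter~I, Theorem~2.6]{Hel99}. The latter implies that a function in $C_c(\R^d)$, $d\ge2$, whose integrals over all hyperplanes not meeting a closed ball are zero, vanishes outside that ball.

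\begin{lemma}\label{lem:density}
Let $d\in\{2,3\}$, let $B\subseteq\Omega$ be an open ball and let $Q\in L^2(\Omega)$ be real valued. If
\begin{equation}\label{orth}
\int_\Omega Q\,Gf\,Gf'\,dx=0
\end{equation}
for all $f,f'\in C_c^\infty(B)$, then $Q=0$ in $\Omega$.
\end{lemma}

\begin{proof}
Call an open set $O\subseteq\Omega$ \emph{blind} if \eqref{orth} holds for all $f,f'\in C_c^\infty(O)$. By bilinearity, $f$ and $f'$ may be complex valued. Choosing $f=-\Delta\phi$, $f'=-\Delta\phi'$ with $\phi,\phi'\in C_c^\infty(O)$ shows that $Q=0$ on every blind set.

\emph{Step 1. If $O\supseteq B$ is open and connected and $Q=0$ on $O$, then $O$ is blind.}
For $f\in C_c^\infty(B)$, the function $G(QGf)$ is harmonic in $O$ and vanishes in $B$, hence in $O$. So \eqref{orth} holds for $f\in C_c^\infty(B)$ and $f'\in C_c^\infty(O)$. Repeating the argument with $G(QGf')$ proves the claim.

\emph{Step 2. If a blind ball has its closure in $\Omega$, then $Q$ vanishes on a larger concentric ball.}
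We only use that $G:L^2(\Omega)\to L^\infty(\Omega)$ is bounded and inverts $-\Delta$ on $C_c^\infty(\Omega)$. After translating and rescaling we may therefore assume that the ball is $\{|x|<1\}$. Choose $\ell>1$ with $\{|x|\le\ell\}\subset\Omega$, and $\psi\in C_c^\infty(\Omega\setminus\{0\})$ equal to one near $\{\frac12\le|x|\le\ell\}$. For orthonormal $e_1,e_2\in\R^d$ and $j\in\mathbb N_0$ put
\[
\zeta(\xi)=\xi\cdot e_1+\mathrm i\,\xi\cdot e_2,\qquad H_j(x)=|x|^{2-d}\,\zeta\bigl(x/|x|^2\bigr)^j .
\]
As the Kelvin transform of a harmonic polynomial, $H_j$ is harmonic for $x\neq0$. It satisfies $|H_j|\le1$ for $|x|\ge1$ and $|H_j|+|\nabla H_j|\le C(1+j)\ell^{-j}$ for $|x|\ge\ell$. Thus $-\Delta(\psi H_j)=f_j+F_j$, where $f_j$ is smooth and supported in $\{|x|<\frac12\}$, and $\|F_j\|\le C(1+j)\ell^{-j}$. From $Gf_j=\psi H_j-GF_j$ we get
\[
|Gf_j-H_j|\le C(1+j)\ell^{-j}\qquad\text{in }\Omega\cap\{|x|\ge1\}.
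\]
Fix $n\in\mathbb N_0$ and insert $f=f_{j+n}$, $f'=\overline{f_j}$ into \eqref{orth}. Recall that $Q=0$ for $|x|<1$. The substitution $x=\xi/|\xi|^2$ gives
\begin{equation}\label{moments}
\Bigl|\int_{\R^d}Q^*(\xi)\,\zeta(\xi)^n\,|\zeta(\xi)|^{2j}\,d\xi\Bigr|\le C_n(1+j)\ell^{-j},\qquad j\in\mathbb N_0,
\end{equation}
where $Q^*(\xi)=|\xi|^{-4}Q(\xi/|\xi|^2)$, with $Q$ extended by zero. The function $Q^*$ is integrable and supported in $\{|\xi|\le1\}$.

Let $\mu_n$ be the image of the complex measure $Q^*\zeta^n\,d\xi$ under $\xi\mapsto|\zeta(\xi)|^2\in[0,1]$. The integrals in \eqref{moments} are its moments, that is, the Laurent coefficients at infinity of its Cauchy transform $\int(z-t)^{-1}d\mu_n(t)$. On the connected set $\{|z|>1/\ell\}\setminus[0,1]$, this transform therefore agrees with a function holomorphic in $\{|z|>1/\ell\}$. Since its distributional $\bar\partial$ derivative is $\pi\mu_n$, the measure $\mu_n$ is supported in $[0,1/\ell]$. Consequently
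\[
\int_{\R^d}Q^*\,\Phi(|\zeta|)\,e^{\mathrm in\arg\zeta}\,d\xi=0\qquad\text{for all }\Phi\in C_c\bigl((\ell^{-1/2},\infty)\bigr),
\]
for $n\ge0$ and, by conjugation, for all $n\in\mathbb Z$. By Fej\'er's theorem, the image of $Q^*d\xi$ under $\zeta$ is supported in the disc of radius $\ell^{-1/2}$. Hence its image under $\xi\mapsto\xi\cdot e_1$, which is the Radon transform of $Q^*$ in the direction $e_1$, is supported in $[-\ell^{-1/2},\ell^{-1/2}]$.

The direction $e_1$ was arbitrary. Mollification enlarges these supports by at most the radius of the mollifier, so Helgason's theorem applied to mollifications of $Q^*$ gives $Q^*=0$ for $|\xi|>\ell^{-1/2}$. This means that $Q=0$ for $|x|<\ell^{1/2}$.

\emph{Step 3.} Let $O$ be the connected component of $\Omega\setminus\operatorname{supp}Q$ that contains $B$. It is blind by Step~1. If $O\ne\Omega$, there is a point of $\partial O$ in $\Omega$. For $y\in O$ close to this point, the largest ball in $O$ centered at $y$ has its closure in $\Omega$. By Step~2, $Q$ vanishes on a larger concentric ball, which then lies in $O$. This is a contradiction.
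\end{proof}

\subsection{Uniqueness in the excitation region}
Let $\cU=G(L^2(\omega))$, equipped with the norm of $\cD$. This space contains $C_c^\infty(\omega)$.

\begin{proposition}\label{prop:omega}
Assume \eqref{small}, \eqref{active} and $\Lambda_p=\Lambda_{\tilde p}$. Then $p=\tilde p$ in $\omega$. Moreover, for $0\le s<\delta$ and $U,W\in\cU$ with $\|W\|_\infty<\delta$,
\begin{align}
w(s,W)&=\tilde w(s,W)&&\text{in }\omega,\label{wequal}\\
R(s,W)\bigl(\eta U\,w(s,W)\bigr)&=\tilde R(s,W)\bigl(\tilde\eta U\,\tilde w(s,W)\bigr)&&\text{in }\omega.\label{Requal}
\end{align}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:transfer} with $f_0=0$ gives $m\,w(s,0)=\tilde m\,\tilde w(s,0)$ in $\omega$. Letting $s\to0$ and using Lemma~\ref{lem:w0}, we find $m=\tilde m$ in $\omega$. For each $f_0$, the functions in \eqref{UW} are thus the same in both media, and \eqref{transfer} gives \eqref{wequal} whenever $0<s<\delta$ and $W$ is of the form \eqref{UW}.

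To reach all $W$, fix $s\in(0,\delta)$ and expand
\[
\bigl(w(s,W)-\tilde w(s,W)\bigr)\big|_\omega=\sum_{j=0}^\infty\Pi_j(W),\qquad W\in\cU,\ \|W\|_\infty<\delta,
\]
where $\Pi_j:\cU\to L^2(\omega)$ is a homogeneous polynomial of degree $j$. The series converges by the choice of $\delta$. By \eqref{active}, the open set
\[
\mathcal O=\bigl\{U\in\cU:\ \|\cA U\|<\rho/M,\ \chi(\|U\|^2)>0\bigr\}
\]
is nonempty. For $U\in\mathcal O$ and $0\le\lambda\le1$, the load $f_0=\lambda\cA U/m$ has norm less than $\rho$ and produces the stationary state $\lambda U$. The continuous function $\lambda\mapsto\lambda\chi(\lambda^2\|U\|^2)$ takes all values between $0$ and $\chi(\|U\|^2)$. So \eqref{wequal} holds for $W=-\theta U$ and all small $\theta>0$, which forces $\Pi_j(U)=0$ for every $j$. A polynomial that vanishes on a nonempty open set is zero. This proves \eqref{wequal} for $s>0$, and by continuity for $s=0$. Differentiating it by means of \eqref{wder} gives \eqref{Requal}.

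Finally, \eqref{weq} and \eqref{wequal} imply
\[
\bigl(q_s-\tilde q_s+(\eta-\tilde\eta)W\bigr)\,w(s,W)=0\qquad\text{in }\omega .
\]
Take $s=0$ and $W=\lambda\phi$ with $\phi\in C_c^\infty(\omega)$, divide by $\lambda$ and let $\lambda\to0$. This gives $(\eta-\tilde\eta)\phi w_0=0$, so $\eta=\tilde\eta$ in $\omega$. Next take $W=0$. If $(q_s-\tilde q_s)|_\omega$ had a first nonzero Taylor coefficient $Q$ at $s=0$, we would get $Qw_0=0$ in $\omega$, contradicting Lemma~\ref{lem:w0}. Hence $q_s=\tilde q_s$ in $\omega$, and $p=\tilde p$ in $\omega$ by \eqref{qs}.
\end{proof}

For $U=\phi\in C_c^\infty(\omega)$, the two resolvents in \eqref{Requal} act on the same function. We thus obtain
\begin{equation}\label{virtual}
R(s,W)F=\tilde R(s,W)F\quad\text{in }\omega\qquad\text{for }F=\eta\,\phi\,w(s,W),\quad\phi\in C_c^\infty(\omega).
\end{equation}
These are the data that receivers covering $\omega$ would record for the source $F$. They contain information only if $\eta\not\equiv0$ in $\omega$.

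\subsection{Uniqueness in two and three space dimensions}
The first assertion below is obtained as in \cite{ST}, by absorbing $w_0$ into the unknown function.

\begin{proposition}\label{prop:23}
Let $d\in\{2,3\}$. Under the assumptions of Proposition~\ref{prop:omega}, $\eta=\tilde\eta$ in $\Omega$. If in addition $\kappa\not\equiv0$ in $\omega$, then $p=\tilde p$ in $\Omega$.
\end{proposition}

\begin{proof}
Set $s=0$, $W=0$ and $U=Gf$ in \eqref{Requal} and test with $f'$, where $f,f'\in C_c^\infty(\omega)$. This gives \eqref{orth} for $Q=(\eta-\tilde\eta)w_0\in L^2(\Omega)$. Lemmas~\ref{lem:density} and \ref{lem:w0} yield $\eta=\tilde\eta$.

Now let $\kappa\not\equiv0$ in $\omega$, and choose a ball $B\subseteq\omega$ in which $\{\eta\ne0\}$ has positive measure. Suppose that $p\ne\tilde p$. Then
\[
q_s-\tilde q_s=s^jQ+O(s^{j+1})\quad\text{in }L^\infty(\Omega)
\]
for some $j\ge1$ and some $Q\ne0$, and $Q=0$ in $\omega$ by Proposition~\ref{prop:omega}. Insert the identity $\tilde R(s,0)-R(s,0)=R(s,0)(q_s-\tilde q_s)\tilde R(s,0)$ into \eqref{virtual}, divide by $s^j$ and let $s\to0$. We obtain $G(QG(\eta\phi w_0))=0$ in $\omega$. By symmetry of $G$,
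\[
\int_\omega\phi\,\eta w_0\,G(QGf)\,dx=0\qquad\text{for all }\phi,f\in C_c^\infty(\omega).
\]
Hence $G(QGf)$ vanishes on a subset of $B$ of positive measure. It is harmonic in $B$, thus real analytic, and so it vanishes in $B$. This is the hypothesis of Lemma~\ref{lem:density}, which gives the contradiction $Q=0$.
\end{proof}

\subsection{Uniqueness in one space dimension}
Lemma~\ref{lem:density} fails for $d=1$. Instead we use the amplitude of the stationary state as a spectral parameter, together with the following case of Krein's theorem that a string is determined by its characteristic function \cite{KK74,KW82}.

\begin{lemma}[Krein]\label{lem:krein}
Let $0<l<\infty$, let $\varrho\in L^\infty(0,l)$ be positive almost everywhere, and let $\beta_0,\beta_1\ge0$ be not both zero. Let $y(\cdot,\lambda)$ solve
\[
y''=\lambda\varrho y\ \text{ in }(0,l),\qquad y(l)=\beta_1,\quad y'(l)=-\beta_0 .
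\]
Then the function $\lambda\mapsto-y(0,\lambda)/y'(0,\lambda)$, $\lambda>0$, determines $l$ and $\varrho$, without knowledge of $\beta_0,\beta_1$.
\end{lemma}

The string in question has mass function $\int_0^{\min\{\xi,l\}}\varrho$ and length $l+\beta_1/\beta_0\le\infty$. Since $y'(0,\lambda)<0$ for $\lambda>0$, the quotient is analytic there, so it suffices to know it for small $\lambda>0$.

\begin{proposition}\label{prop:1}
Let $d=1$ and $\kappa,\tilde\kappa>0$ almost everywhere. Under the assumptions of Proposition~\ref{prop:omega}, $p=\tilde p$ in $\Omega$.
\end{proposition}

\begin{proof}
Let $\Omega=(x_-,x_+)$. Choose an open interval $I\subseteq\omega$, a function $0\le\phi\in C_c^\infty(I)$, $\phi\neq0$, and a point $x_1\in I$ to the right of its support. By symmetry it suffices to prove $p=\tilde p$ in $(x_1,x_+)$.

The functions $U=G\phi$ and $G(\eta\phi w_0)$ are concave, nonnegative and nonzero, hence positive in $\Omega$. For small $s,\lambda\ge0$ put $W=\lambda U$, and let $v=R(s,W)F$ and $\tilde v=\tilde R(s,W)F$ with $F$ as in \eqref{virtual}. By continuity $v(x_1)\ne0$, and by \eqref{virtual} the functions $v$ and $\tilde v$ have the same Cauchy data at $x_1$. Moreover
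\[
v''=(q_s+\lambda\eta U)v\ \text{ in }(x_1,x_+),\qquad(\gamma_0v+\gamma_1v')(x_+)=0 .
\]
Let $\psi$ solve $\psi''=q_s\psi$ with $\psi(x_1)=1$, $\psi'(x_1)=0$. As $q_s\ge0$, we have $\psi\ge1$ and $\psi'\ge0$ on $[x_1,x_+]$. Define
\[
\xi(x)=\int_{x_1}^x\psi^{-2},\qquad y\circ\xi=v/\psi,\qquad \varrho\circ\xi=\eta U\psi^4,\qquad l=\xi(x_+).
\]
Then $y'\circ\xi=\psi v'-\psi'v$ and $y''=\lambda\varrho y$. The boundary condition becomes $\beta_0y(l)+\beta_1y'(l)=0$ with $\beta_0=(\gamma_0\psi+\gamma_1\psi')(x_+)$ and $\beta_1=(\gamma_1/\psi)(x_+)$. The Cauchy data of $y$ at $0$ are those of $v$ at $x_1$. The same construction applies to $\tilde p$, so Lemma~\ref{lem:krein} gives $l=\tilde l$ and $\varrho=\tilde\varrho$ for each small $s\ge0$.

For $s=0$ we have $\psi=\tilde\psi=1$, whence $\eta=\tilde\eta$ in $(x_1,x_+)$. For $s>0$ it follows that
\[
\int_0^{\xi(x)}\sqrt\varrho=\int_{x_1}^x\sqrt{\eta U}=\int_{x_1}^x\sqrt{\tilde\eta U}=\int_0^{\tilde\xi(x)}\sqrt\varrho .
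\]
Since $\varrho>0$, this implies $\xi=\tilde\xi$. Hence $\psi=\tilde\psi$ and $q_s=\tilde q_s$ in $(x_1,x_+)$, and we conclude by \eqref{qs}.
\end{proof}

\subsection{Global uniqueness from a single scalar time trace}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\omega$, $\cC$, $\chi$ and $\cP$ be as in Section~\ref{sec:inverse} and assume \eqref{small}, \eqref{active}. Let $r\in\cE$ be any rich excitation, or let $\chi\equiv1$ and $r=r_{\rm dec}$. For $p,\tilde p\in\cP$, let $u,\tilde u$ solve \eqref{switched}, \eqref{bc} with this excitation and with possibly different initial states of norm at most $M\rho$ in $\cH$. If
\[
\cC u(t)=\cC\tilde u(t)\qquad\text{for all sufficiently large }t,
\]
then the following holds.
\begin{enumerate}
\item[(i)] $p=\tilde p$ in $\omega$.
\item[(ii)] If $d\in\{2,3\}$, then $\kappa/c_0^2=\tilde\kappa/\tilde c_0^2$ in $\Omega$. If moreover $\kappa\not\equiv0$ in $\omega$, then
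\[
(\kappa,c_0,b_0,a_0)=(\tilde\kappa,\tilde c_0,\tilde b_0,\tilde a_0)\quad\text{in }\Omega .
\]
\item[(iii)] If $d=1$ and $\kappa,\tilde\kappa>0$ almost everywhere, then $p=\tilde p$ in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:single} gives $\Lambda_p=\Lambda_{\tilde p}$. Now apply Propositions~\ref{prop:omega}, \ref{prop:23} and \ref{prop:1}.
\end{proof}

In the setting of \cite{K23}, where $\omega=\Omega$, part (i) already determines all coefficients in every dimension $d\le3$, with no sign or nonvanishing condition on $\kappa$. For localized excitations, the hypothesis on $\kappa$ in (ii) cannot be omitted.

\begin{remark}\label{rem:linear}
The following example is modeled on the counterexamples for data on disjoint sets in \cite{DKN19}. Let $d\in\{2,3\}$ and $\Omega=\{e^{-1}<|x|<e\}$ with Dirichlet conditions, $\omega=\Omega\cap\{|x|<e^{-1/2}\}$, and $\cC v=v(x_0)$ with $|x_0|>e^{1/2}$. Take $\kappa=a_0=0$, $b_0=1$ and vanishing initial data in both media, and
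\[
m(x)=|x|^{-2}\vartheta(\log|x|),\qquad\tilde m(x)=|x|^{-2}\vartheta(-\log|x|),
\]
where $\vartheta>0$ is smooth, not even, and equal to one outside $(-\frac12,\frac12)$. Let $s>0$. On functions $|x|^{1-d/2}y(\log|x|)Y_n(x/|x|)$, with $Y_n$ a spherical harmonic of degree $n$, the operator $|x|^2(\cA+q_s)$ acts as
\[
y\mapsto-y''+\bigl((n+\tfrac d2-1)^2+(s+s^2)\vartheta\bigr)y\qquad\text{on }(-1,1).
\]
Let $y_\pm$ solve the homogeneous equation with $y_\pm(\pm1)=0$, $y_\pm'(\pm1)=\mp1$. Their Wronskian is $y_-(1)=y_+(-1)$, and the Green function for $\xi'<\xi$ is $y_-(\xi')y_+(\xi)/y_-(1)$. For $\xi'<-\frac12$ and $\xi>\frac12$ its numerator is the same in both media. So is its denominator, because $\tilde y_-(\xi)=y_+(-\xi)$. Hence $\Lambda_p=\Lambda_{\tilde p}$, although $c_0\ne\tilde c_0$.
\end{remark}

On compact sets of coefficients, a finite and noisy record determines $p$ to any prescribed accuracy. An example is the set of all $p\in\cP$ with given bounds on $1/\kappa>0$ and on the total variation, which allows for jumps across unknown interfaces.

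\begin{corollary}\label{cor:finite}
Assume \eqref{small}, \eqref{active}, let $r$ be as in Theorem~\ref{thm:main}, and let the initial data vanish. Let $\mathcal K\subset\cP$ be compact in $L^1(\Omega)^4$, with $\kappa>0$ almost everywhere for each of its elements. Then for every $\eps>0$ there exist $T,\theta>0$ such that for all $p,\tilde p\in\mathcal K$,
\[
\|h-\tilde h\|_{L^2(0,T)}\le\theta\quad\Longrightarrow\quad\|p-\tilde p\|_{L^1(\Omega)^4}\le\eps .
\]
\end{corollary}

\begin{proof}
We first show that $p_j\to p$ in $\mathcal K$ implies $h_j\to h$ in $L^2(0,T)$ for every $T$. With $Z=2\eta\sigma uu_t-au_t$, identity \eqref{integrated} becomes
\[
mu_{tt}+bu_t+\cA u=\tau^{-1}(Z-k*Z)+m\,k*r .
\]
So $v=u_j-u$ has vanishing initial data and satisfies
\[
m_jv_{tt}+b_jv_t+\cA v=\tau^{-1}\bigl(Z_j-Z-k*(Z_j-Z)\bigr)+(m_j-m)(k*r-u_{tt})-(b_j-b)u_t .
\]
Since all states are bounded by $\rho_1$, \eqref{embed} gives
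\[
\|Z_j-Z\|\le C(\|v\|_V+\|v_t\|)+\|2(\eta_j-\eta)\sigma uu_t-(a_j-a)u_t\| .
\]
All terms that contain a difference of coefficients tend to zero in $L^2(0,T;L^2(\Omega))$ by dominated convergence. Testing with $v_t$ and using Gronwall's lemma, we obtain $u_j(t)\to u(t)$ in $V$. As $u_j(t)$ is bounded in $\cD$, it converges weakly in $\cD$. Thus $h_j\to h$ pointwise and boundedly.

If the assertion failed, there would be $p_j,\tilde p_j\in\mathcal K$ at distance greater than $\eps$ with $\|h_j-\tilde h_j\|_{L^2(0,j)}\le1/j$. Limits along a subsequence would be two different elements of $\mathcal K$ with the same observation, contradicting Theorem~\ref{thm:main}.
\end{proof}

\end{document}
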